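\documentclass[12pt,a4paper]{amsart}

\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounding sporadic $F$-hollow polytopes]
{Bounding sporadic $F$-hollow polytopes one dimension at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope is $F$-hollow if none of its points has integral
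distance at least $1$ from all its integral supporting hyperplanes. It is
sporadic if, in addition, none of its lattice projections of smaller
positive dimension is $F$-hollow. Batyrev proved that sporadic polytopes
form finitely many unimodular equivalence classes in each dimension $d$.
We give a short self-contained proof, which needs neither toric geometry,
nor the minimal multiplier, nor Hensley's volume bound. By lifting one
point, we pass from a projection of normalized volume $V$ with nonempty
Fine interior to a projection of the next dimension and of normalized
volume at most $d(d+1)V^2$. After $d$ steps we reach the polytope itself.
The same method bounds the weakly sporadic polytopes.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $M\cong\Z^d$ be a lattice with dual lattice $N$, and let
$P\subset M_\R:=M\otimes\R$ be a polytope of dimension $d$. If its vertices
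lie in $M$, then $P$ is a {\bf lattice polytope}.

\begin{dfn}
For $\nu\in N$ and $x\in M_\R$ we put
\[
\Min_P(\nu):=\min_{z\in P}\langle z,\nu\rangle,\qquad
\delta_P(x,\nu):=\langle x,\nu\rangle-\Min_P(\nu).
\]
When $\nu$ is primitive and $x\in P$, the number $\delta_P(x,\nu)$ is the
{\bf integral distance} from $x$ to the supporting hyperplane with inner
normal $\nu$.
\end{dfn}

\begin{dfn}\cite{Fine83,Reid87}
The {\bf Fine interior} of $P$ is
\[
F(P):=\{x\in M_\R \mid \delta_P(x,\nu)\geq 1
\;\;\forall\,\nu\in N\setminus\{0\}\}.
\]
\end{dfn}

\begin{dfn}
A {\bf lattice projection} of a lattice polytope $P$ is its image
$P'=\pi(P)\subset M'_\R$ under the real extension of an epimorphism of
lattices $\pi:M\to M'$. Two lattice polytopes are {\bf unimodularly
equivalent} if an affine isomorphism of their lattices carries one to the
other.
\end{dfn}

\begin{dfn}\cite{Ba23}
A $d$-dimensional lattice polytope $P$ with $F(P)=\emptyset$ is said to be
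{\bf $F$-hollow}. It is {\bf sporadic} if, moreover, $F(P')\neq\emptyset$
for all its lattice projections $P'$ with $1\leq\dim P'\leq d-1$.
\end{dfn}

We write $\Vol(P)$ for the {\bf normalized volume}, that is, $d!$ times the
volume for which $M$ has covolume $1$. For a lattice polytope it is a
positive integer. The purpose of this paper is to give an elementary proof
of Batyrev's finiteness theorem \cite{Ba23}, which we obtain with an
explicit bound:

\begin{theorem}\label{main}
Every $d$-dimensional sporadic $F$-hollow lattice polytope $P$ satisfies
\[
\Vol(P)\leq (d^2+d)^{2^d-1}.
\]
For each $d\geq 1$, these polytopes form finitely many unimodular
equivalence classes.
\end{theorem}

\begin{rem}\label{history}
The proof in \cite{Ba23} uses toric geometry to study the smallest dilate
$\mu P$ with nonempty Fine interior. If $F(\mu P)$ has positive dimension,
one projects along it. If it is a point, a translate of $\mu P$ lies in the
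dual $Q^*$ of a lattice polytope $Q$ with exactly one interior lattice
point, and the theorems of Hensley \cite{Hen83} and Lagarias--Ziegler
\cite{LZ91} leave finitely many choices for $Q$. The toric part can be
replaced by polyhedral arguments of Garz\'on Mora and Haase \cite{GH23} and
of Bohnert \cite{Bo24}, but the resulting proof still rests on Hensley's
theorem. The proof below omits both the reduction to $Q$ and Hensley's
theorem. It does not use Minkowski's theorems, the flatness theorem, or
even the fact that $F(P)$ is a polytope.
\end{rem}

\begin{rem}
The argument closest to ours is that of Nill and Ziegler \cite{NZ11} for
polytopes without interior lattice points. We owe to it, and through it to
Kannan and Lov\'asz \cite{KL88}, the principle that a point lying deep
inside a suitable projection can be lifted. In \cite{NZ11} the required
depth comes from a theorem of Pikhurko \cite{Pik01}, which bounds it in
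terms of the dimension alone. We need no such theorem, because we only lift
from projections whose volume has already been bounded.
\end{rem}

\section{The proof of Theorem \ref{main}}

Given a lattice projection $\pi:P\to P'$, we identify $N':=\Hom(M',\Z)$
with the sublattice of all $\nu\in N$ that vanish on $\ker\pi$. Then
\begin{equation}\label{pull}
\delta_P(x,\nu)=\delta_{P'}(\pi(x),\nu)\qquad
\forall\, x\in M_\R,\ \nu\in N'.
\end{equation}
We allow $M'=0$. In this case $P'$ is a point, $\Vol(P')=1$, and
$F(P')=P'$ because there is no inequality to satisfy.

\begin{dfn}
The {\bf width} of $P$ with respect to $\nu\in N$ is
\[
w_P(\nu):=\max_{x\in P}\delta_P(x,\nu).
\]
\end{dfn}

We need four standard facts, none of which involves the Fine interior. Each
is proved in a few lines in Section \ref{facts}.

\begin{prop}\label{basic}
Let $P\subset M_\R$ be a lattice polytope of dimension $d\geq 1$.

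{\rm (i)} There is a point $c\in P$ with
$\delta_P(c,\nu)\geq w_P(\nu)/(d+1)$ for all $\nu\in N$.

{\rm (ii)} If $u\in N$ is the primitive inner normal of a facet, then
$w_P(u)\leq\Vol(P)$.

{\rm (iii)} If $P'$ is a $k$-dimensional lattice projection of $P$ and
$\nu\in N\setminus N'$, then $P$ has a $(k+1)$-dimensional lattice
projection $P''$ with
\[
\Vol(P'')\leq (k+1)\,w_P(\nu)\Vol(P').
\]

{\rm (iv)} For fixed $d$, an upper bound on $\Vol(P)$ leaves finitely many
possibilities for $P$ up to unimodular equivalence.
\end{prop}

The main step is the following lemma. To prove it, we shrink $P$ towards
$c$, but so little that the image of the smaller polytope still covers
$F(P')$.

\begin{lemma}\label{key}
Let $P$ be a $d$-dimensional $F$-hollow lattice polytope, and let
$\pi:P\to P'$ be a lattice projection with $F(P')\neq\emptyset$. Then there
is a vector $\nu\in N\setminus N'$ with
\[
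w_P(\nu)<(d+1)\Vol(P').
\]
\end{lemma}

\begin{proof}
Take $y\in F(P')$ and $c$ as in \ref{basic}(i), and put
\[
\eps:=1/\Vol(P')\in(0,1],\qquad R:=(1-\eps)P+\eps c.
\]
We claim that $y\in\pi(R)$. This is clear if $P'$ is a point. Otherwise,
$y$ belongs to the homothetic copy $\pi(R)=(1-\eps)P'+\eps\pi(c)$ of $P'$
if and only if
\[
\delta_{P'}(y,u)\geq\eps\,\delta_{P'}(\pi(c),u)
\]
for all primitive inner facet normals $u$ of $P'$. (For $\eps=1$ these
inequalities force $y=\pi(c)$, as $P'$ is bounded.) The left side is at
least $1$, since $y\in F(P')$. The right side is at most
$\eps\,w_{P'}(u)\leq 1$, by \ref{basic}(ii). This proves the claim.

Thus $y=\pi(x)$ for a point $x=(1-\eps)z+\eps c$ with $z\in P$. Since
$F(P)$ is empty, some nonzero $\nu\in N$ has $\delta_P(x,\nu)<1$. By
\eqref{pull} and the choice of $y$, this $\nu$ is not in $N'$. Finally,
\[
1>\delta_P(x,\nu)=(1-\eps)\,\delta_P(z,\nu)+\eps\,\delta_P(c,\nu)
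\geq\frac{\eps\,w_P(\nu)}{d+1}.\qedhere
\]
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}.}
Put $a:=d(d+1)$. For $k=0,\dots,d$ we construct a $k$-dimensional lattice
projection $P_k$ of $P$ with $\Vol(P_k)\leq a^{2^k-1}$. Let $P_0$ be a
point. Suppose that $P_k$ has been constructed and that $k<d$. Then
$F(P_k)\neq\emptyset$, because either $k=0$ or the definition of a sporadic
polytope applies. Lemma \ref{key} and \ref{basic}(iii) give a projection
$P_{k+1}$ with
\[
\Vol(P_{k+1})\leq(k+1)(d+1)\Vol(P_k)^2
\leq a\cdot a^{2^{k+1}-2}=a^{2^{k+1}-1}.
\]
An epimorphism between lattices of rank $d$ is an isomorphism, so
$\Vol(P)=\Vol(P_d)$. This proves the bound, and finiteness follows from
\ref{basic}(iv). \hfill$\Box$

\begin{exam}
Doubly exponential growth in $d$ cannot be avoided. This is shown by
simplices that are well known in the study of polytopes without interior
lattice points (cf.\ \cite{AWW11}). Let $s_1=2$ and
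$s_{i+1}=s_1\cdots s_i+1$ be the Sylvester numbers. For $d\geq 2$ put
$(a_1,\dots,a_d):=(s_1,\dots,s_{d-1},s_d-1)$, so that $\sum_i 1/a_i=1$,
and let
\[
S:=\Conv(0,a_1e_1,\dots,a_de_d)\subset\R^d.
\]
A point of $F(S)$ would satisfy $x_i\geq1$ for all $i$ and
$\sum_i x_i/a_i<1$. Hence $S$ is $F$-hollow. Every facet has a lattice
point $m$ in its relative interior, namely $(1,\dots,1)$ or
$(1,\dots,1)-e_i$. If $\pi$ is a lattice projection with nonzero kernel,
choose a facet not parallel to the kernel. The fiber through its point $m$
meets the interior of $S$. So $\pi(m)$ is an interior lattice point of
$\pi(S)$ and lies in $F(\pi(S))$. Therefore $S$ is sporadic, and
\[
\Vol(S)=(s_d-1)^2\geq 2^{2^{d-1}}.
\]
\end{exam}

\begin{rem}
The constant in Theorem \ref{main} is not the best available. A smaller one
follows by combining the inclusion in $Q^*$ from Remark \ref{history} with
the sharp bound on $\Vol(Q^*)$ due to Balletti, Kasprzyk and Nill
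\cite{BKN}.
\end{rem}

\section{Widths and volumes}\label{facts}

Here we prove Proposition \ref{basic}. With the centroid as $c$, part (i)
is a classical inequality of Minkowski and Radon. Part (iv) is due to
Lagarias and Ziegler \cite{LZ91}. We derive both from a simplex of maximal
volume, a device also used in \cite{LZ91,Pik01}.

\begin{proof}[Proof of Proposition \ref{basic}]
Choose vertices $v_0,\dots,v_d$ of $P$ that span a simplex of the largest
possible normalized volume $D$, and let $b_0,\dots,b_d$ be the
corresponding barycentric coordinates. Replacing $v_i$ by a point $x$
multiplies the volume by $|b_i(x)|$. Hence $|b_i|\leq1$ at all vertices of
$P$, and so on all of $P$.

\smallskip
(i) Put $c:=(v_0+\dots+v_d)/(d+1)$. The function $\delta_P(\cdot,\nu)$ is
affine and nonnegative on $P$. Thus, for every $x\in P$,
\[
\delta_P(x,\nu)=\sum_{i=0}^d b_i(x)\,\delta_P(v_i,\nu)
\leq\sum_{i=0}^d\delta_P(v_i,\nu)=(d+1)\,\delta_P(c,\nu).
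\]

(ii) Take $d$ affinely independent vertices of the facet and a vertex $v$
of $P$ with $\delta_P(v,u)=w_P(u)$. They span a lattice simplex in $P$. In
lattice coordinates of which $u$ is the last, the determinant of its edge
vectors is $w_P(u)$ times a nonzero integer. Hence $\Vol(P)\geq w_P(u)$.

\smallskip
(iii) Let $M''$ and $P''$ be the images of $M$ and $P$ under
$(\pi,\nu):M\to M'\oplus\Z$. As $\nu$ does not vanish on $\ker\pi$, the
lattice $M''$ has rank $k+1$. The polytope $P''$ lies in a prism over $P'$
of height $w_P(\nu)$, whose normalized volume with respect to $M'\oplus\Z$
is $(k+1)\,w_P(\nu)\Vol(P')$. Passing to the sublattice $M''$ divides all
volumes by its index, so the bound persists.

\smallskip
(iv) Translate $P$ so that $v_0=0$, and consider the linear isomorphism
$\psi:=(Db_1,\dots,Db_d):M_\R\to\R^d$. It is integral on $M$ by Cramer's
rule, and $\psi(v_i)=De_i$ for $i\geq 1$. Therefore
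\[
D\Z^d\subseteq\psi(M)\subseteq\Z^d,
\]
and the vertices of $\psi(P)$ lie in $\Z^d\cap[-D,D]^d$. Since the positive
integer $D\leq\Vol(P)$ is bounded, there are finitely many possible pairs
$(\psi(M),\psi(P))$. Such a pair determines $P$ up to unimodular
equivalence.
\end{proof}

\section{Weakly sporadic polytopes}

The proof in \cite{Ba23} also gives finiteness for a larger class of
polytopes, which is the one used there to construct $\mathbb{Q}$-Fano
hypersurfaces. We show that our method covers this class too.

\begin{dfn}\cite{Ba23}
An $F$-hollow lattice polytope $P$ is {\bf weakly sporadic} if $F(\mu P)$
is a single point for
$\mu:=\inf\{\lambda>0\mid F(\lambda P)\neq\emptyset\}$.
\end{dfn}

\begin{theorem}\label{point}
Let $P$ be a lattice polytope of dimension $d\geq1$ such that
$F(\lambda P)$ is a single point $p$ for some real $\lambda\geq1$. Then
$\Vol(P)\leq(d^2+d)^{2^d-1}$.
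\end{theorem}

\begin{proof}
Let $\pi:P\to P'$ be a lattice projection with $0\leq\dim P'<d$, and put
$B:=(d+1)\Vol(P')$. It is enough to find $\nu\in N\setminus N'$ with
$w_P(\nu)\leq B$, since then the induction in the proof of Theorem
\ref{main} applies.

Take $c$ and $\eps$ as in Lemma \ref{key}, and put
$R:=(\lambda-\eps)P+\eps c$. Note that $\lambda-\eps\geq0$. The set
$\pi(R)$ consists of all $y\in M'_\R$ with
\[
\delta_{\lambda P'}(y,u)\geq\eps\,\delta_{P'}(\pi(c),u)
\]
for all primitive inner facet normals $u$ of $P'$. As before, the right
sides are at most $1$. By \eqref{pull}, applied to $\lambda P$, we have
$\pi(p)\in F(\lambda P')$. Hence $\pi(p)=\pi(x)$ for some
$x=(\lambda-\eps)z+\eps c$ with $z\in P$, and
\[
\delta_{\lambda P}(x,\nu)
=(\lambda-\eps)\,\delta_P(z,\nu)+\eps\,\delta_P(c,\nu)
\geq\frac{w_P(\nu)}{B}\qquad\forall\,\nu\in N.
\]

Suppose that no suitable $\nu$ exists. Since $B$ and all widths are
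integers, this means that $w_P(\nu)\geq B+1$ on $N\setminus N'$. The set
$P-P$ is a neighborhood of $0$, so there is a nonzero $t\in M_\R$ with
$\pi(t)=0$ and $B(B+1)\,t\in P-P$. For $\nu\in N\setminus N'$ we obtain
\[
\delta_{\lambda P}(x\pm t,\nu)\geq
\frac{w_P(\nu)}{B}-\frac{w_P(\nu)}{B(B+1)}=\frac{w_P(\nu)}{B+1}\geq1.
\]
For $\nu\in N'\setminus\{0\}$ we have
$\delta_{\lambda P}(x\pm t,\nu)=\delta_{\lambda P}(p,\nu)\geq1$. Thus
$F(\lambda P)$ contains the two distinct points $x+t$ and $x-t$, a
contradiction.
\end{proof}

\begin{coro}
The weakly sporadic $F$-hollow lattice polytopes of a given dimension form
finitely many unimodular equivalence classes.
\end{coro}

\begin{proof}
Let $F(\mu P)=\{p\}$. If $\mu\leq1$, then $p+(1-\mu)z\in F(P)$ for every
$z\in P$, although $P$ is $F$-hollow. So $\mu>1$, and we conclude by
Theorem \ref{point} and \ref{basic}(iv).
\end{proof}

\begin{thebibliography}{AWW11}

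\bibitem[AWW11]{AWW11}
G.~Averkov, C.~Wagner, R.~Weismantel,
\emph{Maximal lattice-free polyhedra: finiteness and an explicit
description in dimension three},
Math. Oper. Res. {\bf 36} (2011), 721--742.

\bibitem[BKN16]{BKN}
G.~Balletti, A.~M.~Kasprzyk, B.~Nill,
\emph{On the maximum dual volume of a canonical Fano polytope},
arXiv:1611.02455.

\bibitem[Ba23]{Ba23}
V.~V.~Batyrev,
\emph{Projecting lattice polytopes according to the Minimal Model Program},
arXiv:2307.16306.

\bibitem[Bo24]{Bo24}
M.~Bohnert,
\emph{The Fine interior of dilations of a rational polytope},
arXiv:2412.11163.

\bibitem[Fi83]{Fine83}
J.~Fine,
\emph{Resolution and completion of algebraic varieties},
Ph.D. thesis, University of Warwick, 1983.

\bibitem[GH23]{GH23}
S.~Garz\'on Mora, C.~Haase,
\emph{Fine polyhedral adjunction theory},
arXiv:2302.04074.

\bibitem[He83]{Hen83}
D.~Hensley,
\emph{Lattice vertex polytopes with interior lattice points},
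Pacific J. Math. {\bf 105} (1983), 183--191.

\bibitem[KL88]{KL88}
R.~Kannan, L.~Lov\'asz,
\emph{Covering minima and lattice-point-free convex bodies},
Ann. of Math. {\bf 128} (1988), 577--602.

\bibitem[LZ91]{LZ91}
J.~C.~Lagarias, G.~M.~Ziegler,
\emph{Bounds for lattice polytopes containing a fixed number of interior
points in a sublattice},
Canad. J. Math. {\bf 43} (1991), 1022--1035.

\bibitem[NZ11]{NZ11}
B.~Nill, G.~M.~Ziegler,
\emph{Projecting lattice polytopes without interior lattice points},
Math. Oper. Res. {\bf 36} (2011), 462--467.

\bibitem[Pi01]{Pik01}
O.~Pikhurko,
\emph{Lattice points in lattice polytopes},
Mathematika {\bf 48} (2001), 15--24.

\bibitem[Re87]{Reid87}
M.~Reid,
\emph{Young person's guide to canonical singularities},
in: Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. {\bf 46},
Part 1, Amer. Math. Soc., 1987, 345--414.

\end{thebibliography}

\end{document}
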